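\documentclass[paper=a4,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{CorB}{Corollary B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\pcore}{\mathrm{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\GL}{\operatorname{GL}}

\title{Abelianizations and centers of Sylow subgroups\\ in character tables}
\author{Claude}
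\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\begin{abstract}\noindent
Let $P$ be a Sylow $p$-subgroup of a finite $p$-solvable group $G$. We prove that the character table of $G$ determines the isomorphism types of $P/P'$ and $\Z(P)$, provided $p$ is large compared with the number of generators of $P$. In particular, for every $d$ and all but finitely many $p$, the table tells whether $P$ can be generated by $d$ elements. For groups of order $p^aq^b$ we determine $P/P'$, $\Z(P)$ and the number of Sylow $p$-subgroups without any restriction. For groups of $p$-length two we obtain $P/P'$ from the table and the $p$-power map.
\end{abstract}

\section{Introduction}

Problem~12 on Brauer's list \cite{Brauer} asks how much of a Sylow $p$-subgroup $P$ of a finite group $G$ is encoded in the character table $X(G)$. For abelian $P$ the answer is complete: by Kimmerle--Sandling \cite{KS}, the table detects this case and then gives the isomorphism type of $P$. For non-abelian $P$, the first invariants to look at are the abelianization $P/P'$, the center $\Z(P)$ and the minimal number of generators.

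The known results concern the smallest values of these invariants. Navarro--Sambale \cite{NS} showed that $X(G)$ decides whether $|P:P'|=p^2$ and whether $|P:\Z(P)|=p^2$. They single out the determination of $|P'|$ and $|\Z(P)|$ in general as a difficult open question. Whether $P$ has two generators is decided by $X(G)$ if $p=2$ (Navarro--Rizo--Schaeffer Fry--Vallejo \cite{NRSV}) or if $G$ is $p$-constrained (Moret\'o--Sambale \cite{MS}). For $p=3$, one direction of a conjectured criterion was recently proved in \cite{KMRS}. We know of no corresponding result for three or more generators, even for solvable groups.

Our main theorem treats all three invariants for $p$-solvable groups. It allows any number of generators and excludes finitely many primes for each number.

\begin{ThmA}
For every $d\ge1$ there is a constant $c(d)$ with the following property. Let $p>c(d)$ be a prime and let $G$ be a $p$-solvable group whose Sylow $p$-subgroup $P$ can be generated by $d$ elements. Then $X(G)$ determines the isomorphism types of $P/P'$ and $\Z(P)$, as well as the index $|\N_G(P):P\C_G(P)|$.
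\end{ThmA}

Here and below, ``determines'' means that the invariant is the same for \emph{every} finite group with the character table of $G$. Nothing is assumed about the Sylow subgroups of the second group. Thus we obtain a test for the number of generators.

\begin{CorB}
If $p>c(d)$, then the character table of a $p$-solvable group determines whether its Sylow $p$-subgroups can be generated by $d$ elements.
\end{CorB}

The order and the nilpotency class of $P$ and the rank of $\Z(P)$ are unrestricted in Theorem~A. What the proof really uses is that the character degrees of $\N_G(P)/P\C_G(P)$ are small compared with $p$ (see Theorem~\ref{large}). For solvable groups it suffices that they are less than $\sqrt p$, and one can take $c(d)=((d+1)!)^2$ for $d\ge71$. The classification of finite simple groups is needed only for non-solvable $G$, in Lemma~\ref{nonab}.

A related question is whether $X(G)$ determines $|\N_G(P)|$. For $p$-solvable groups, Navarro--Rizo \cite{NR} proved that it does if the $p$-power map is given as well. Our second theorem needs no power map and holds for all primes and arbitrary $p$-length.

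\begin{ThmC}
Let $G$ be a group of order $p^aq^b$, where $p$ and $q$ are distinct primes, and let $P$ be a Sylow $p$-subgroup. Then $X(G)$ determines the isomorphism types of $P/P'$ and $\Z(P)$, and the order of $\N_G(P)$.
\end{ThmC}

For $P/P'$ and $\Z(P)$ it is enough that $G$ is solvable and $|\N_G(P):P\C_G(P)|$ is a prime power. In the last section we impose no condition on $p$ or on the normalizer, but bound the $p$-length instead.

\begin{ThmD}
Let $G$ be a $p$-solvable group of $p$-length at most $2$ with Sylow $p$-subgroup $P$. Then $X(G)$ and the $p$-power map determine the isomorphism type of $P/P'$. The power map is not needed if $G/\pcore_{p'p}(G)$ has abelian Sylow $p$-subgroups.
\end{ThmD}

All proofs start from the fact that $|P/P'|$ and $|\Z(P)|$ can be computed from the numbers of fixed points of $P$ on certain transitive $G$-sets. For Theorems~A and~C we split these numbers along a chief series. The table gives each factor modulo $p$, and we refine the factors into counts that are determined by their residues. For Theorem~D we use the fixed point formula of \cite{NR} instead.

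We do not settle the questions of \cite{NS} in full. Our methods do not cover groups that are not $p$-solvable, nor all $p$-solvable groups when $p$ is small. An example at the end of Section~\ref{secfix} shows one obstacle.

\section{Fixed points of Sylow subgroups}\label{secfix}

All groups are finite, and our notation for characters follows \cite{Isaacs}. Throughout, $G$ and $\tilde G$ are groups with the same character table, and $P$ and $\tilde P$ are Sylow $p$-subgroups. We fix bijections of classes and of irreducible characters which identify the two tables. Corresponding objects are marked with a tilde.

Recall that $X(G)$ determines the class sizes, the class multiplication constants, the normal subgroups with their orders, and the tables of the quotients. Hence $\tilde G$ is solvable or $p$-solvable whenever $G$ is. By \cite[Theorems~8.20 and~8.21]{Isaacs}, the table also locates the $p$-regular classes and, for each $g\in G$, the classes of the $p$-part $g_p$ and the $p'$-part $g_{p'}$.

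Let $A\unlhd G$ and let $O$ be a $G$-orbit on $\Irr(A)$. We write $\Irr(G|O)$ for the set of characters lying over $O$. Two irreducible characters lie over the same orbit if and only if their restrictions to $A$ are proportional. So $O$ corresponds to an orbit $\tilde O$ on $\Irr(\tilde A)$. By Frobenius reciprocity, the class function
\begin{equation}\label{theta}
\theta_O:=\sum_{\mu\in O}\mu(1)\mu=\frac1{|G:A|}\sum_{\chi\in\Irr(G|O)}\chi(1)\chi_A
\end{equation}
can be read off from $X(G)$.

Let $\Omega$ be a transitive $G$-set. The set $\Omega^P$ of fixed points is empty if $p$ divides $|\Omega|$. Otherwise it is a single $\N_G(P)$-orbit by the Frattini argument. If $H\ge P$ is a point stabilizer, then $|\Omega^P|$ equals
\[n(H):=|\N_G(P):\N_H(P)|.\]

For $k\ge1$ let $\sigma_k$ be the automorphism of the cyclotomic field $\QQ_{|G|}$ which fixes the $p'$-roots of unity and raises the $p$-power roots of unity to the power $1+p^k$. Its order is a power of $p$. The Galois argument in our first lemma is the one used in \cite[Lemma~3]{MS}.

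\begin{Lem}\label{abel}
Let $G$ be $p$-solvable. Suppose that $|O^P|=|\tilde O^{\tilde P}|$ whenever $W=A/B$ is a chief factor of $G$ of $p$-power order and $O$ is an orbit on $\Irr(W)$ lying under a character in $\Irr_{p'}(G/B)$. Then $P/P'\cong\tilde P/\tilde P'$.
\end{Lem}
\begin{proof}
Let $L_k(P)$ be the group of linear characters $\nu$ of $P$ with $\nu^{p^k}=1$. These are exactly the $\sigma_k$-invariant linear characters. It suffices to show that $|L_k(P)|=|L_k(\tilde P)|$ for all $k\ge1$, and we do this by induction on $|G|$.

Let $W$ be a minimal normal subgroup of $G$. If $W$ is a $p'$-group, we pass to $G/W$. Otherwise $W\le P$ and
\[|L_k(P)|=|L_k(P/W)||\Lambda|,\qquad\text{where }\Lambda:=\{\nu_W:\nu\in L_k(P)\}.\]
The set $\Lambda$ is $\N_G(P)$-invariant and consists of $P$-invariant characters. Hence it is the disjoint union of the sets $O^P$, where $O$ runs through the $G$-orbits that meet $\Lambda$.

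We claim that $O$ meets $\Lambda$ if and only if some $\sigma_k$-invariant $\chi\in\Irr_{p'}(G)$ lies over $O$. Given such a $\chi$, the $p$-group $\langle\sigma_k\rangle$ permutes the linear constituents of $\chi_P$. Their total multiplicity is prime to $p$, so one of them is fixed, and it restricts to an element of $O\cap\Lambda$. Conversely, let $\nu\in L_k(P)$. Then $\nu^G$ is $\sigma_k$-invariant of $p'$-degree. So it has a $\sigma_k$-invariant irreducible constituent of $p'$-degree, and this constituent lies over $\nu_W$.

By the claim, $O$ meets $\Lambda$ if and only if $\tilde O$ meets the analogous set for $\tilde G$. The hypothesis now shows that the two sets have the same size.
\end{proof}

We call subgroups $P\le H\le G$ and $\tilde P\le\tilde H\le\tilde G$ \emph{matched} if the permutation characters $(1_H)^G$ and $(1_{\tilde H})^{\tilde G}$ agree on corresponding $p$-regular classes. Consider the following condition on the pair $(G,\tilde G)$:
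\begin{equation}\tag{F}\label{F}
n(H)=n(\tilde H)\quad\text{for all matched subgroups $H$ and $\tilde H$.}
\end{equation}
By inflation, \eqref{F} passes to corresponding quotients.

\begin{Prop}\label{reduction}
Let $G$ be $p$-solvable and assume \eqref{F}. Then
\[|\N_G(P)|=|\N_{\tilde G}(\tilde P)|,\qquad \Z(P)\cong\Z(\tilde P),\qquad P/P'\cong\tilde P/\tilde P'.\]
\end{Prop}
\begin{proof}
The subgroups $P$ and $\tilde P$ are matched and $n(P)=|\N_G(P):P|$. This gives the first claim.

Next, $\Z(P)$ is the disjoint union of the sets $C^P$, where $C$ runs through the classes of $p$-elements with $p\nmid|C|$. For a $p$-regular element $y$ we have
\[|C\cap\C_G(y)|=\frac{|\{g\in G:g_p\in C,\ g_{p'}\in y^G\}|}{|y^G|},\]
and the right hand side is determined by $X(G)$. Hence the centralizers of $z\in C^P$ and $\tilde z\in\tilde C^{\tilde P}$ are matched, and $|C^P|=|\tilde C^{\tilde P}|$. Since $\N_G(\langle z\rangle)/\C_G(z)$ is a $p'$-group, $z$ is conjugate to $z^{1+p^k}$ only if $z^{p^k}=1$. So $z^{p^k}=1$ if and only if $\sigma_k$ fixes the column of $C$. It follows that $\Z(P)$ and $\Z(\tilde P)$ have the same number of elements of each order.

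Finally we check the hypothesis of Lemma~\ref{abel}. We may assume that $W$ is a minimal normal subgroup. Both $O$ and $\tilde O$ have $p'$-size. By \eqref{F}, it suffices to read off from $X(G)$ the number of $\lambda\in O$ fixed by a given $p$-regular element $y$. This number is
\[|\{\lambda\in O:[W,y]\le\ker\lambda\}|=\frac1{|[W,y]|}\sum_{w\in[W,y]}\theta_O(w).\]
Since $W=[W,y]\times\C_W(y)$, an element $w\in W$ lies in $[W,y]$ if and only if $yw$ is conjugate to $y$. Thus the class multiplication constants give $|[W,y]\cap C|$ for every class $C\subseteq W$. Together with \eqref{theta}, this completes the proof.
\end{proof}

We will verify \eqref{F} one chief factor at a time. If $A\unlhd G$ is a $p'$-group and $P\le H\le G$, then the Frattini argument yields
\begin{equation}\label{layer}
n(H)=n(HA/A)\,|\C_A(P):\C_{H\cap A}(P)|,
\end{equation}
where $n(HA/A)$ is computed in $G/A$.

\begin{Lem}\label{step}
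Let $A\unlhd G$ and assume \eqref{F} for $(G/A,\tilde G/\tilde A)$. Then \eqref{F} holds for $(G,\tilde G)$ in each of the following cases:
\begin{enumerate}[(i)]
\item $A$ is a $p$-group.
\item $A$ is a $p'$-group, and $|\C_A(P):\C_M(P)|=|\C_{\tilde A}(\tilde P):\C_{\tilde M}(\tilde P)|$ for all $P$-invariant $M\le A$ and $\tilde P$-invariant $\tilde M\le\tilde A$ such that
\begin{equation}\label{same}
|M\cap C|=|\tilde M\cap\tilde C|\quad\text{for every class $C\subseteq A$ of $G$.}
\end{equation}
\end{enumerate}
\end{Lem}
\begin{proof}
Let $H$ and $\tilde H$ be matched. Every $p$-regular element of $G/A$ is the image of a $p$-regular element $y\in G$. In case (i) we have $A\le H$, so $H/A$ and $\tilde H/\tilde A$ are matched and $n(H)=n(H/A)$.

In case (ii) the whole coset $yA$ is $p$-regular, and $(1_{HA})^G(y)$ is the average of $(1_H)^G$ over this coset. The table determines how many elements of each class lie in $yA$. Hence $HA/A$ and $\tilde H\tilde A/\tilde A$ are matched. For $c\in C\subseteq A$ we have $(1_H)^G(c)=|G:H||H\cap C|/|C|$. So $H\cap A$ and $\tilde H\cap\tilde A$ satisfy \eqref{same}, and the claim follows from \eqref{layer}.
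\end{proof}

Condition \eqref{F} can fail, even for $G=\tilde G$. Let $p=3$ and
\[G=\FF_{2^9}\rtimes(\FF_{2^9}^\times\rtimes P),\]
where $P$ is generated by $t\mapsto t^8$. The additive group $\FF_{2^9}$ has $P$-invariant subgroups $M_1$ and $M_2$ of order $4$ such that $M_1P\cong C_2^2\times C_3$ and $M_2P\cong A_4$. All involutions of $\FF_{2^9}$ are conjugate in $G$, so these two subgroups are matched. However, $|\N_G(P)|=168$, and therefore $n(M_1P)=14$ and $n(M_2P)=56$.

\section{Large primes}\label{seclarge}

In this section $G$ is $p$-solvable and $E:=\N_G(P)/P$. We denote the largest irreducible character degree of a group $H$ by $b(H)$.

Let $A\unlhd G$ be a $p'$-group. We regard $U:=\C_A(P)$ as a normal subgroup of $E$. The Glauberman correspondence $\mu\mapsto\mu^*$ is an $\N_G(P)$-equivariant bijection from the set of $P$-invariant characters in $\Irr(A)$ onto $\Irr(U)$. It satisfies
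\begin{equation}\label{glaub}
\mu_U=e\mu^*+p\Delta\quad\text{with } e\equiv\pm1\pmod p,
\end{equation}
where $\Delta$ is a character or zero (see \cite[Theorems~13.1 and~13.14]{Isaacs}). For a $G$-orbit $O\subseteq\Irr(A)$ put
\[O^*:=\{\mu^*:\mu\in O^P\},\qquad\theta_{O^*}:=\sum_{\xi\in O^*}\xi(1)\xi.\]
The non-empty sets $O^*$ are exactly the $E$-orbits on $\Irr(U)$.

We also need the following theorem of Wolf (see \cite{Wolf} and \cite[\S23]{MW}): a $p$-block of a $p$-solvable group and its Brauer correspondent contain equally many irreducible Brauer characters of height zero.

\begin{Lem}\label{local}
With this notation the following holds:
\begin{enumerate}[(i)]
\item $\theta_O(u)\equiv\theta_{O^*}(u)\pmod p$ for all $u\in U$.
\item The number $|\Irr(E|O^*)|$ is determined by $X(G)$.
\end{enumerate}
\end{Lem}
\begin{proof}\hfill
\begin{enumerate}[(i)]
\item The value $\mu(1)\mu(u)$ is constant on each $P$-orbit in $O$, so only $O^P$ contributes modulo $p$. For $\mu\in O^P$, \eqref{glaub} gives $\mu(1)\mu(u)\equiv e^2\mu^*(1)\mu^*(u)\equiv\mu^*(1)\mu^*(u)$.

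\item Over an algebraically closed field of characteristic $p$, the element $|A|^{-1}\sum_{a\in A}\theta_O(a^{-1})a$ is the sum of the idempotents of the blocks of $G$ covering $O$. By (i) and $|A|\equiv|U|\pmod p$, the Brauer homomorphism with respect to $P$ maps it to $|U|^{-1}\sum_{u\in U}\theta_{O^*}(u^{-1})u$. Hence the blocks of maximal defect covering $O$ are the Brauer correspondents of the blocks of $\N_G(P)$ covering $O^*$.

The irreducible Brauer characters of $\N_G(P)$ are the irreducible characters of $E$, and all have height zero. By Wolf's theorem, $|\Irr(E|O^*)|$ is therefore the number of irreducible Brauer characters of $G$ of $p'$-degree lying over $O$. This number is determined by $X(G)$. Indeed, by the Fong--Swan theorem, the irreducible Brauer characters are those restrictions of irreducible characters to the $p$-regular elements which are not sums of two or more such restrictions.\qedhere
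\end{enumerate}
\end{proof}

Recall Jordan's theorem: a finite subgroup of $\GL(d,\mathbb C)$ has an abelian normal subgroup of index at most $J(d)$, where $J(d)$ depends only on $d$.

\begin{Lem}\label{nonab}
For every $b\ge1$ there is a constant $g(b)$ with the following property. If a $p$-group $P$ acts on a direct product $A$ of non-abelian simple $p'$-groups and $b(\C_A(P))\le b$, then $|\C_A(P)|\le g(b)$.
\end{Lem}
\begin{proof}
The group $\C_A(P)$ is isomorphic to the direct product of the groups $C=\C_S(\N_P(S))$, where $S$ runs through representatives of the $P$-orbits on the simple factors. If $\N_P(S)$ centralizes $S$, then $C=S$ is non-abelian and $|C|\le J(b)$.

Otherwise the classification shows that $S$ is of Lie type in some characteristic $r$, and that $\N_P(S)$ induces a cyclic group of field automorphisms. Then $L:=\pcore^{r'}(C)$ is a group of the same Lie type over a subfield, and $C$ embeds in the group of inner-diagonal automorphisms of $L$ (see \cite[\S2.5 and \S4.9]{GLS}). The Steinberg character of $L$ shows that $1<|L|_r\le b(C)\le b$. This leaves finitely many possibilities for $L$, and hence for $C$.

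In both cases $b(C)\ge2$. So there are at most $\log_2b$ factors, and each has bounded order.
\end{proof}

By Landau's theorem, there are only finitely many groups with a given number of conjugacy classes. Choose $f(b)\ge b^2$ such that every group with at most $b^2g(b)$ classes has order at most $f(b)$.

\begin{Thm}\label{large}
Let $G$ be $p$-solvable with $b(\N_G(P)/P)\le b$. Suppose that $p>f(b)$, or that $G$ is solvable and $p>b^2$. Then \eqref{F} holds for every group $\tilde G$ with the character table of $G$.
\end{Thm}
\begin{proof}
We argue by induction on $|G|$. Let $A$ be a minimal normal subgroup of $G$. The hypothesis passes to $G/A$, so \eqref{F} holds for the quotients. By Lemma~\ref{step} we may assume that $A$ is a $p'$-group. We use the notation above, and put $\tilde E:=\N_{\tilde G}(\tilde P)/\tilde P$ and $\tilde U:=\C_{\tilde A}(\tilde P)$. Condition \eqref{F} for the Sylow subgroups of the quotients gives
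\[m:=|E:U|=|\tilde E:\tilde U|.\]

\textbf{Step~1:} $\theta_{O^*}(1)<p$ for every orbit $O\subseteq\Irr(A)$.\\
We may assume that $O^*$ contains a character $\xi$. Every character of $E$ over $\xi$ has degree at least $|O^*|\xi(1)$. Hence $\theta_{O^*}(1)=|O^*|\xi(1)^2\le b^2<p$.

\textbf{Step~2:} $\theta_{\tilde O^*}(1)<p$ for every orbit $\tilde O\subseteq\Irr(\tilde A)$.\\
By Lemma~\ref{local}(ii) we have
\[\kappa:=|\Irr(E|O^*)|=|\Irr(\tilde E|\tilde O^*)|.\]
In particular, $O^*$ is empty if and only if $\tilde O^*$ is. Suppose that both are non-empty. In $E$ we obtain
\[\kappa b^2\ge\sum_{\eta\in\Irr(E|O^*)}\eta(1)^2=m\,\theta_{O^*}(1)\ge m.\]
Now let $\zeta\in\tilde O^*$ and let $\tilde E_\zeta$ be its stabilizer. By the Clifford correspondence,
\[\kappa=|\Irr(\tilde E_\zeta|\zeta)|\le\sum_{\eta\in\Irr(\tilde E_\zeta|\zeta)}\frac{\eta(1)^2}{\zeta(1)^2}=|\tilde E_\zeta:\tilde U|=\frac m{|\tilde O^*|}.\]
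Together these inequalities give $|\tilde O^*|\le b^2$.

If $A$ is abelian, then so is $\tilde A$, being a minimal normal subgroup of prime power order. In this case $\theta_{\tilde O^*}(1)=|\tilde O^*|\le b^2<p$. If $A$ is non-abelian, then $|U|\le g(b)$ by Lemma~\ref{nonab}. So at most $g(b)$ of the sets $\tilde O^*$ are non-empty, and $\tilde U$ has at most $b^2g(b)$ irreducible characters. It follows that $\theta_{\tilde O^*}(1)\le|\tilde U|\le f(b)<p$.

\textbf{Step~3:} Conclusion.\\
Let $M$ and $\tilde M$ be as in Lemma~\ref{step}(ii), and let $V:=\C_M(P)$. Consider the integers
\begin{align*}
t_O&:=\sum_{\mu\in O}\mu(1)[\mu_M,1_M]=\frac1{|M|}\sum_{x\in M}\theta_O(x),\\
s_O&:=\sum_{\xi\in O^*}\xi(1)[\xi_V,1_V]=\frac1{|V|}\sum_{v\in V}\theta_{O^*}(v).
\end{align*}
Define $t_{\tilde O}$ and $s_{\tilde O}$ in the same way. By \eqref{theta} and \eqref{same} we have $t_O=t_{\tilde O}$.

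The function $\theta_O$ is constant on the $P$-orbits in $M$, and $|M|\equiv|V|\not\equiv0\pmod p$. So Lemma~\ref{local}(i) gives $t_O\equiv s_O\pmod p$. Moreover, $0\le s_O\le\theta_{O^*}(1)<p$ by Step~1. Thus $s_O$ is the least non-negative residue of $t_O$. By Step~2 the same is true for $s_{\tilde O}$ and $t_{\tilde O}$, and therefore $s_O=s_{\tilde O}$. Finally,
\[|\C_A(P):\C_M(P)|=(1_V)^U(1)=\sum_Os_O=\sum_{\tilde O}s_{\tilde O}=|\C_{\tilde A}(\tilde P):\C_{\tilde M}(\tilde P)|.\]
The theorem follows from Lemma~\ref{step}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $c(d):=f(J(d))$. Passing to $G/\pcore_{p'}(G)$ changes neither $P$ nor $\N_G(P)/P\C_G(P)$. The same holds for $\tilde G$, so we may assume that $\pcore_{p'}(G)=1=\pcore_{p'}(\tilde G)$. Since both groups are $p$-solvable, we then have $\C_G(P)\le P$ and $\C_{\tilde G}(\tilde P)\le\tilde P$.

Now the $p'$-group $E=\N_G(P)/P$ acts faithfully on $P/\Phi(P)$. Hence it embeds in $\GL(d,p)$, and so in $\GL(d,\mathbb C)$. By Jordan's theorem it has an abelian subgroup of index at most $J(d)$, whence $b(E)\le J(d)$. The claim follows from Theorem~\ref{large} and Proposition~\ref{reduction}.
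\end{proof}

Corollary~B is immediate, because $P$ and $P/P'$ have the same minimal number of generators.

For solvable groups the proof allows $c(d)=J(d)^2$, and Collins \cite{Collins} has shown that one can take $J(d)=(d+1)!$ for $d\ge71$. The case $b=1$ of Theorem~\ref{large} shows that, for every prime $p$, the conclusion of Theorem~A holds if $G$ is solvable and $\N_G(P)/P\C_G(P)$ is abelian.

\section{\texorpdfstring{Groups of order $p^aq^b$}{Groups of order p\^{}a q\^{}b}}\label{sectwo}

If $\N_G(P)/P$ is a $q$-group, its character degrees may be arbitrarily large compared with $p$. In this situation we use counts which are either zero or a power of $q$. Their residues modulo $p$ tell which case occurs.

For a subset $Y$ of a group we write $Y^+$ for the sum of its elements in the group algebra over $\FF_p$. The next lemma recognizes fixed points inside this algebra.

\begin{Lem}\label{unit}
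Let $q\ne p$ be a prime and let a $q$-group $R$ act on an elementary abelian $q$-group $T$. If $D\subseteq T$ is an $R$-orbit such that $D^+$ is a unit of $\FF_pT$, then $|D|=1$.
\end{Lem}
\begin{proof}
Suppose that $|D|>1$. Then $T_1:=[\langle D\rangle,R]\ne1$, and there is an $R$-invariant subgroup $T_2$ of index $q$ in $T_1$. The image $\overline D$ of $D$ in $T/T_2$ is an $R$-orbit contained in one coset of $T_1/T_2$. It is not a single point, since otherwise $[\langle D\rangle,R]\le T_2$. As $|\overline D|$ is a power of $q$, the orbit $\overline D$ is the whole coset.

The image of $D^+$ in $\FF_p[T/T_2]$ is a scalar multiple of $\overline D^+$. It is therefore annihilated by $1-t$ for any $1\ne t\in T_1/T_2$. So $D^+$ is not a unit.
\end{proof}

\begin{Thm}\label{primepower}
Let $G$ be solvable and suppose that $\N_G(P)/P$ is a $q$-group for some prime $q\ne p$. Then \eqref{F} holds for every group $\tilde G$ with the character table of $G$.
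\end{Thm}
\begin{proof}
We argue by induction on $|G|$. As in the proof of Theorem~\ref{large}, we may assume that a minimal normal subgroup $A$ is a $p'$-group. We keep the notation $E,\tilde E,U,\tilde U$, so that $|E:U|=|\tilde E:\tilde U|$.

For a class $C\subseteq A$ of $G$ we have $C^P=C\cap U$. These sets, for $p\nmid|C|$, are the $E$-orbits on $U$. Thus $C\cap U\mapsto\tilde C\cap\tilde U$ is a bijection between the orbits on $U$ and those on $\tilde U$. If $A$ is not a $q$-group, then $U=1$. Hence $\tilde U=1$, and we are done by Lemma~\ref{step}. So let $A$ be a $q$-group. Then $E$ and $\tilde E$ are both $q$-groups.

We extend the bijection to a map $Y\mapsto\tilde Y$ on all $E$-invariant subsets of $U$. Counting modulo the action of $P$ yields two facts. First, the structure constants of the orbit sums $(C\cap U)^+$ are the class multiplication constants of $G$ modulo $p$. Hence
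\[\beta\colon(\FF_pU)^E\to(\FF_p\tilde U)^{\tilde E},\qquad Y^+\mapsto\tilde Y^+,\]
is an isomorphism of algebras. Second, if $M$ and $\tilde M$ are as in Lemma~\ref{step}(ii), then $|C\cap M|\equiv|C\cap U\cap M|\pmod p$ for every class $C\subseteq A$. Therefore
\begin{equation}\label{count}
|Y|\equiv|\tilde Y|\quad\text{and}\quad|Y\cap M|\equiv|\tilde Y\cap\tilde M|\pmod p
\end{equation}
for every $E$-invariant $Y\subseteq U$.

Choose $E$-invariant subgroups $1=X_0<X_1<\dots<X_l=U$ with $|X_i|=q^i$. We prove by induction on $i$ that
\begin{equation}\label{claim}
\tilde X_i\text{ is a subgroup of order $q^i$}\quad\text{and}\quad|X_i\cap M|=|\tilde X_i\cap\tilde M|.
\end{equation}
This is clear for $i=0$. Assume it for $X:=X_i$, where $i<l$, and pick $a\in X_{i+1}\setminus X$. The element $e:=|X|^{-1}X^+$ is an idempotent, and $\tilde e:=\beta(e)=|\tilde X|^{-1}\tilde X^+$.

Let $Y$ be the $E$-orbit of $a$. Since $E$ centralizes $X_{i+1}/X$, we have $Y\subseteq aX$. So $Y^+e=|Y|ae$, where $|Y|$ is a power of $q$. It follows that $(Y^+e)^q=|Y|^qe$, and applying $\beta$ gives
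\[(\tilde Y^+\tilde e)^q=|Y|^q\tilde e.\]
Thus the image of $\tilde Y^+$ in $\FF_p[\tilde U/\tilde X]\cong\tilde e\,\FF_p\tilde U$ is a unit. This image is a scalar multiple of an orbit sum. By Lemma~\ref{unit}, $\tilde Y$ lies in a single coset $\tilde a\tilde X$. Here $\tilde a\notin\tilde X$, because $Y\cap X=\varnothing$.

Now $\tilde Y^+\tilde e=|\tilde Y|\tilde a\tilde e$, and \eqref{count} implies $\beta(ae)=\tilde a\tilde e$. Taking powers, we see that the $E$-invariant set $a^jX$ corresponds to $\tilde a^j\tilde X$ for every $j$. Consequently, $\tilde X_{i+1}=\langle\tilde a\rangle\tilde X$ is a subgroup of order $q^{i+1}$.

The set $aX\cap M$ is either empty or a coset of the $q$-group $X\cap M$. So it is non-empty if and only if its size is not divisible by $p$. The same holds for $\tilde a\tilde X\cap\tilde M$. By \eqref{count}, the two sets are both empty or both non-empty. Accordingly, the indices $|X_{i+1}\cap M:X\cap M|$ and $|\tilde X_{i+1}\cap\tilde M:\tilde X\cap\tilde M|$ are both $1$ or both $q$. This proves \eqref{claim}.

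For $i=l$ we get $|U|=|\tilde U|$ and $|\C_M(P)|=|\C_{\tilde M}(\tilde P)|$. Now apply Lemma~\ref{step}.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Burnside's theorem $G$ is solvable, and $\N_G(P)/P$ is a $q$-group. The claim follows from Theorem~\ref{primepower} and Proposition~\ref{reduction}.
\end{proof}

Suppose more generally that $G$ is solvable and $|\N_G(P):P\C_G(P)|$ is a prime power. Then Theorem~\ref{primepower} applies to $G/\pcore_{p'}(G)$, and so $X(G)$ determines $P/P'$ and $\Z(P)$.

\section{\texorpdfstring{Groups of $p$-length two}{Groups of p-length two}}\label{seclength}

For the orbits in Lemma~\ref{abel}, the table contains more information than the permutation character on $p$-regular elements. We combine it with the following formula of Navarro--Rizo \cite{NR} (see also \cite{Sambale}). If a $p$-group $S$ acts on a $p'$-group $M$, then
\begin{equation}\label{BW}
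\log|\C_M(S)|=\frac1{(p-1)|S|}\sum_{x\in S}\bigl(p-\rho(x)\bigr)\log|\C_M(x)|,
\end{equation}
where $\rho(x):=|\{y\in S:y^p=x\}|$.

\begin{proof}[Proof of Theorem D]
The hypotheses pass to quotients. By Lemma~\ref{abel}, it suffices to determine $|O^P|$, where $W$ is a minimal normal $p$-subgroup of $G$ and $O\subseteq\Irr(W)$ is an orbit lying under a character of $p'$-degree. That character has a linear constituent on $P$, so some $\lambda\in O$ extends to $P$. Then $\lambda$ extends to its stabilizer $I$ by \cite[Theorem~6.26]{Isaacs}.

Let $D_0:=\pcore_{p'p}(G)$ and $D:=\pcore_{p'pp'}(G)$. Since $D_0$ centralizes $W$, we may put
\[K:=G/D_0,\quad T:=D/D_0,\quad S:=PD_0/D_0,\quad H:=I/D_0,\quad M:=H\cap T.\]
The group $K/T$ has the normal Sylow $p$-subgroup $ST/T\cong S$. So \eqref{layer} gives
\begin{equation}\label{top}
|O^P|=\frac{|K:T|}{|H:M|}\cdot\frac{|\C_T(S)|}{|\C_M(S)|}.
\end{equation}
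We will determine $|H:M|$ and $|\C_M(S)|$. The same argument for $\lambda=1_W$ yields $|\C_T(S)|$.

Fix $\chi_0\in\Irr(G|O)$ of degree $|O|=\theta_O(1)$. Then $\chi_0=\hat\lambda^G$ for some extension $\hat\lambda$ of $\lambda$ to $I$. By the Clifford correspondence and Gallagher's theorem, the characters in $\Irr(G|O)$ are
\[\chi_\psi:=(\hat\lambda\psi)^G\qquad(\psi\in\Irr(I/W)).\]
Such a character lies over $(\hat\lambda_{I\cap D})^D\in\Irr(D)$ if and only if $I\cap D\le\ker\psi$. Hence the characters $\chi_\psi$ with $\psi\in\Irr(H/M)$ are those whose restriction to $D$ is proportional to that of $\chi_0$. So they can be found in $X(G)$, and their degrees give $|H:M|$.

Let $C$ be a class of $p$-elements of $K$, and let $\gamma$ be the characteristic function of its preimage in $G$. The matrix
\[Q_C:=\bigl([\gamma\chi_\psi,\chi_{\psi'}]\bigr)_{\psi,\psi'\in\Irr(H/M)}\]
is determined by $X(G)$. The span of $\Irr(I|\lambda)$ is stable under multiplication by $\gamma_I$, and induction to $G$ is an isometry on it. Moreover, the $p$-elements of $H$ lie in the cosets $xM$ with $x\in S$, and those in $xM$ are the $M$-conjugates of $x$. It follows that
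\[[\gamma\chi_\psi,\chi_{\psi'}]=\frac1{|H|}\sum_{h\in H\cap C}\psi(h)\overline{\psi'(h)}=\frac1{|H:M|}\sum_{x\in S\cap C}\frac{\psi(x)\overline{\psi'(x)}}{|\C_M(x)|}.\]
Thus $Q_C$ describes multiplication by the class function on $H/M$ which takes the value $|\C_M(x)|^{-1}$ at $xM$ for $x\in S\cap C$ and vanishes elsewhere. For $k\ge1$, the diagonal entry of $Q_C^k$ belonging to $\chi_0$ is therefore
\[\frac1{|H:M|}\sum_{x\in S\cap C}|\C_M(x)|^{-k}.\]
These power sums determine the multiset of the numbers $|\C_M(x)|$ with $x\in S\cap C$.

Since $ST/T\unlhd K/T$, the function $\rho$ is constant on $S\cap C$. Its value is given by the class sizes and the $p$-power map of $K/T$. Now \eqref{BW} determines $|\C_M(S)|$, and \eqref{top} determines $|O^P|$.

It remains to treat the case where $S$ is abelian and no power map is given. By It\^o's theorem, $S$ is abelian if and only if all character degrees of $K/T$ are prime to $p$, so the table detects this case. Here $\rho$ takes the value $|S:\Phi(S)|$ on $\Phi(S)$ and vanishes elsewhere. The normal subgroup $\Phi(S)T/T$ of $K/T$ can be read off from the table by \cite[Lemma~3]{MS}. Hence $\rho$ is known without the power map.
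\end{proof}

\end{document}
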